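\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{A short proof of the gap formula for real projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a non-degenerate, totally real projective variety, and let $Y$ be
its projection away from a generic set $\Gamma$ of at most $\codim(X)$ real
points. Blekherman, Iliman, Juhnke-Kubitzke and Velasco showed that the
nonnegative quadratic forms vanishing on $\Gamma$ and the sums of squares
vanishing on $\Gamma$ form cones whose dimensions differ by
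$\epsilon(X)-\epsilon(Y)$, where $\epsilon$ is the quadratic deficiency. We
give a short, self-contained proof, consisting of one choice of local
coordinates and one dimension count. It needs neither Bertini's theorem, nor
uniform position, nor secant varieties. It also gives explicit conditions on
$\Gamma$ under which the formula holds.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subseteq\PP^m$ be a geometrically integral real projective variety of
dimension $d$ and codimension $c\geq1$, and let $R$ be its homogeneous
coordinate ring. We assume that $X$ lies in no hyperplane (it is
\emph{non-degenerate}) and that $X(\RR)$ is Zariski dense (it is \emph{totally
real}). Write $P\subseteq R_2$ for the cone of forms that are nonnegative on
$X(\RR)$, and $\Sigma\subseteq P$ for the cone of sums of squares of linear
forms. For a finite set $\Gamma\subseteq X(\RR)$, the forms vanishing on
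$\Gamma$ make up faces $P(\Gamma)$ and $\Sigma(\Gamma)$ of these cones.

\begin{definition}
For $1\leq j\leq c$, the $j$th entry of the \emph{gap vector} of $X$
\cite{BIJV} is the value $g_j(X)$ of $\dim P(\Gamma)-\dim\Sigma(\Gamma)$ at a
generic set $\Gamma$ of $j$ real points. Here \emph{generic} means that the
$j$-tuple of points lies in a suitable nonempty Zariski open subset of $X^j$.
The \emph{quadratic deficiency} of $X$ \cite{Zak} is
\begin{equation}\label{eq:eps}
\epsilon(X)=\dim R_2-(m+1)(d+1)+\binom{d+1}{2}.
\end{equation}
\end{definition}

Comparing the dimensions of these faces is, in modern terms, how
Hilbert~\cite{Hilbert} found nonnegative forms that are not sums of squares;
see Reznick~\cite{Reznick}. The method was developed for Veronese varieties
in~\cite{BIK} and for arbitrary varieties in~\cite{BSV,BIJV}. The aim of this
note is a simpler proof of the main theorem of~\cite{BIJV}.

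\begin{thm}[Blekherman, Iliman, Juhnke-Kubitzke, Velasco]\label{thm:main}
Suppose that $1\leq j\leq c$. If $\Gamma$ is a generic set of $j$ real points
of $X$, and $Y$ is the closure of the projection of $X$ away from $\Gamma$,
then
\[
g_j(X)=\dim P(\Gamma)-\dim\Sigma(\Gamma)=\epsilon(X)-\epsilon(Y).
\]
\end{thm}

The only earlier proof known to us is the original one, which has two
substantial inputs. To control the intersection of $X$ with the span
$\langle\Gamma\rangle$, it cuts $X$ down to a totally real curve by Bertini's
theorem and applies the uniform position lemma. To count the quadrics that are
singular along $\Gamma$, it passes to the second Veronese embedding and
combines Terracini's lemma with Zak's non-defectivity theorem
\cite[Theorem~3.3]{Zak}. There is a short proof by projections that
$P\neq\Sigma$ when $X$ is not of minimal degree \cite[Lecture~2]{BW}, but it
does not compute $\dim P(\Gamma)$.

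We replace both inputs by direct arguments, organized around the following
condition. Let $C\subseteq\CC^{m+1}$ be the affine cone over $X$, and let
$C^\circ\subseteq C$ consist of the nonzero vectors representing nonsingular
points. Given nonsingular points $p_i=[v_i]$ of $X$, for $1\leq i\leq j$, put
\[
L=\CC v_1+\dots+\CC v_j,\qquad T_i=T_{v_i}C.
\]
Each $T_i$ is a linear subspace of dimension $d+1$ containing $v_i$. Hence
$\dim(L+T_i)\leq d+j$.

\begin{definition}
The set $\Gamma=\{p_1,\dots,p_j\}$ is \emph{transverse} if $\dim(L+T_i)=d+j$
for all $i$. Equivalently, the $v_i$ are linearly independent and
$L\cap T_i=\CC v_i$ for all $i$.
\end{definition}

For Veronese varieties this is the second condition in the definition of
independence in \cite[Definition~1.2]{BIK}. Theorem~\ref{thm:main} is the
combination of the next two statements.

\begin{thm}\label{thm:generic}
For $1\leq j\leq c$, a generic set $\Gamma$ of $j$ points of $X$ is transverse
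and satisfies $\langle\Gamma\rangle\cap X=\Gamma$.
\end{thm}

\begin{thm}\label{thm:explicit}
Let $\Gamma\subseteq X(\RR)$ be any transverse set of $j$ points, with
$1\leq j\leq c$ and $\langle\Gamma\rangle\cap X(\RR)=\Gamma$. Let $Y$ be the
closure of the projection of $X$ away from $\Gamma$. Then
\[
\dim P(\Gamma)-\dim\Sigma(\Gamma)=\epsilon(X)-\epsilon(Y).
\]
\end{thm}

In Section~\ref{sec:faces} we prove Theorem~\ref{thm:generic} and find the
dimensions of the two faces. The main simplification is that, at a point of a
transverse set, linear forms vanishing on $\Gamma$ provide local coordinates.
This lets us write down quadrics with prescribed values and first derivatives
along $\Gamma$, and these quadrics take the place of Zak's theorem. In
Section~\ref{sec:gap} the same coordinates give $\dim Y=d$, and the formula
follows.

Several ingredients are not new. The description of $\Sigma(\Gamma)$ is that
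of \cite[Proposition~1.1]{BIK} and \cite{BIJV}. Dominating a doubly vanishing
form by a sum of squares is Hilbert's idea, used as in
\cite[Lemma~3.1]{Reznick} and \cite{BIK,BIJV}. The equality
$\langle\Gamma\rangle\cap X=\Gamma$ is the generalized trisecant lemma; see
\cite[Proposition~2.6]{CC} and \cite{FOV}, and see \cite{RSW} for real
versions. We prove it in full, so that no work is left to a citation. Our
proof is a variant of the classical comparison of tangent lines of a space
curve \cite[Proposition~IV.3.8]{Hartshorne}. Its first step is a form of
\cite[Proposition~2]{KKT}, and its second step differentiates the same map
that underlies Terracini's lemma.

\section{Transverse sets and faces of the cones $P$ and $\Sigma$}
\label{sec:faces}

For a finite set $\Gamma\subseteq X(\RR)$, let $V\subseteq R_1$ be the space
of linear forms vanishing on $\Gamma$, and let $S\subseteq R$ be the
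subalgebra generated by $V$. Projection away from $\Gamma$ is the rational map
to $\PP(V^*)$ given by $V$. The closure $Y$ of the image of $X$ therefore has
homogeneous coordinate ring $S$, and it is non-degenerate because $S_1=V$.
We begin with the smaller face.

\begin{lemma}\label{lem:sigma}
We have $\dim\Sigma(\Gamma)=\dim S_2$.
\end{lemma}

\begin{proof}
A sum of real squares vanishes at a real point only if every term does. So
$\Sigma(\Gamma)$ consists of the sums of squares of elements of $V$. These
span $S_2$, since $4yz=(y+z)^2-(y-z)^2$.
\end{proof}

We turn to generic sets. Besides the implicit function theorem, we use only
the following two forms of the theorem on fiber dimension
\cite[Exercise~II.3.22]{Hartshorne}. Let $Z\to W$ be a morphism of
quasi-projective algebraic sets over $\CC$, with $W$ irreducible.
\begin{enumerate}
\item[(F1)] If every fiber has dimension at most $e$, then
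$\dim Z\leq\dim W+e$.
\item[(F2)] If the image is dense and $\dim Z\leq\dim W$, then the general
fiber is finite and nonempty.
\end{enumerate}
The idea is that passing through one further fixed point imposes at least
$d+1$ conditions on $\langle\Gamma\rangle$, whereas that point has only $d$
degrees of freedom in $X$.

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
For $j=1$ any nonsingular point will do, so let $j\geq2$.

\emph{Step 1. There is a nonempty Zariski open set $U\subseteq(C^\circ)^j$ on
which}
\begin{equation}\label{eq:ranks}
\dim(L+T_i)\geq d+j\quad\text{and}\quad\dim(L+T_i+T_k)\geq d+j+1
\qquad\text{for all }i\neq k.
\end{equation}
Each inequality is a lower bound on a rank, so it is an open condition, and
$(C^\circ)^j$ is irreducible. By symmetry, it is enough to find one tuple
satisfying \eqref{eq:ranks} for $(i,k)=(1,j)$.

Take any $v_1\in C^\circ$. Since $C^\circ$ spans $\CC^{m+1}$, we can choose
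$v_2,\dots,v_{j-1}\in C^\circ$ so that
\[
M=T_1+\CC v_2+\dots+\CC v_{j-1}
\]
has dimension $d+j-1$. This is at most $m-1$, so two linearly independent
linear forms $f,g$ vanish on $M$. By non-degeneracy, $f/g$ is not constant on
$C$. Choose $v_j\in C^\circ$ such that $g(v_j)\neq0$ and the differential of
$f/g$ at $v_j$ is nonzero on $T_j$. The first condition gives $v_j\notin M$.
The differential is a multiple of the linear form $g(v_j)f-f(v_j)g$, which
vanishes on $M+\CC v_j=L+T_1$. Hence
\[
M\subsetneq L+T_1\subsetneq L+T_1+T_j,
\]
which gives both inequalities. In particular, every tuple in $U$ defines a
transverse set.

\emph{Step 2. The tuples in $U$ with $\langle\Gamma\rangle\cap X\neq\Gamma$
are not Zariski dense.}
Let $A\subseteq\CC^j$ be the open set of vectors with at least two nonzero
entries, and define
\[
\sigma\colon U\times A\to\CC^{m+1},\qquad
\sigma(v,a)=a_1v_1+\dots+a_jv_j,\qquad Z=\sigma^{-1}(C).
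\]
The tuples in question form the image of the projection $Z\to U$. The
differential of $\sigma$ at $(v,a)$ has image $L+\sum_{a_i\neq0}T_i$, so by
\eqref{eq:ranks} its rank is everywhere at least $d+j+1$. As $U\times A$ is
nonsingular of dimension $\dim U+j$, every fiber of $\sigma$ has dimension at
most $\dim U-(d+1)$. Applying (F1) to $Z\to C$ gives $\dim Z\leq\dim U$. But
every nonempty fiber of $Z\to U$ is infinite, because $a$ can be rescaled. By
(F2), the image of $Z$ is not dense in $U$.

Both conclusions therefore hold on a nonempty open subset of $(C^\circ)^j$.
They depend only on the points $[v_i]$, and $(C^\circ)^j\to X^j$ is an open
map. So they hold on a nonempty open subset of $X^j$.
\end{proof}

All remaining computations take place in the following coordinates.

\begin{lemma}\label{lem:coords}
Let $\Gamma\subseteq X(\RR)$ be a transverse set of $j\leq c$ points, and let
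$p_i\in\Gamma$. There exist $x\in R_1$ and nonzero forms $y_0,\dots,y_d\in V$
such that:
\begin{enumerate}
\item $x$ vanishes on $\Gamma\setminus\{p_i\}$ but not at $p_i$;
\item $t=(t_1,\dots,t_d)=(y_1/x,\dots,y_d/x)$ is a system of local analytic
coordinates on $X(\RR)$ centered at $p_i$;
\item $y_0/x=O(|t|^2)$ near $p_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the $v_k$ real. They are linearly independent, so some $x\in R_1$ has
$x(v_i)=1$ and $x(v_k)=0$ for $k\neq i$. In the chart $x=1$, the set $X(\RR)$
is a $d$-dimensional manifold near $p_i$, whose tangent space $\tau$ consists
of the real vectors in $T_i\cap\ker x$. The common kernel of the forms in $V$
is $L$, and $L\cap\tau=0$ because $L\cap T_i=\CC v_i$. Thus the restriction
map $V\to\tau^*$ is surjective. Its kernel is nonzero, since
$\dim V=m+1-j>d$. Choose $y_1,\dots,y_d$ restricting to a basis of $\tau^*$,
and choose $y_0\neq0$ in the kernel.
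\end{proof}

\begin{lemma}\label{lem:P}
For $\Gamma$ as in Theorem~\ref{thm:explicit}, we have
$\dim P(\Gamma)=\dim R_2-j(d+1)$.
\end{lemma}

\begin{proof}
Fix forms as in Lemma~\ref{lem:coords} at each point of $\Gamma$. Let
\[
J\colon R_2\longrightarrow(\RR^{d+1})^j
\]
be the linear map recording, at each point, the constant and linear terms of
$f/x^2$ in the coordinates $t$. The quadrics
\[
x^2,\quad xy_1,\quad\dots,\quad xy_d
\]
attached to $p_i$ have the expansions $1,t_1,\dots,t_d$ at $p_i$. At any other
point of $\Gamma$ they vanish to second order, because both of their factors
vanish there. Hence $J$ is surjective, and $\dim\ker J=\dim R_2-j(d+1)$.

It remains to see that $P(\Gamma)$ spans $\ker J$. A nonnegative function has
zero derivative at a zero, so $P(\Gamma)\subseteq\ker J$. Conversely, let
$f\in\ker J$, and let $r$ be the sum of the squares of a basis of $V$. The
zero set of $r$ in $X(\RR)$ is $\langle\Gamma\rangle\cap X(\RR)=\Gamma$, so
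$f/r$ is a continuous function on $X(\RR)\setminus\Gamma$. Near $p_i$ we have
\[
f/x^2=O(|t|^2)\qquad\text{and}\qquad
|t|^2=(y_1^2+\dots+y_d^2)/x^2=O(r/x^2),
\]
by Taylor's theorem and the Cauchy--Schwarz inequality, respectively. So $f/r$
is bounded near $\Gamma$. As $X(\RR)$ is compact, there is a constant $N$ with
$|f/r|\leq N$ on all of $X(\RR)\setminus\Gamma$. Then $f=(Nr+f)-Nr$ is a
difference of two elements of $P(\Gamma)$.
\end{proof}

\section{Projections and gap vectors}\label{sec:gap}

To evaluate $\epsilon(Y)$ we need the dimension of $Y$.

\begin{lemma}\label{lem:Y}
For $\Gamma$ as in Theorem~\ref{thm:explicit}, the variety
$Y\subseteq\PP^{m-j}$ has dimension $d$.
\end{lemma}

\begin{proof}
Clearly $\dim Y\leq d$. It is therefore enough to show that the forms
$y_0,\dots,y_d\in S$ attached to $p_1$ are algebraically independent. Suppose
that $F(y_0,\dots,y_d)=0$, where $F$ is a nonzero homogeneous polynomial of
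least possible degree $e$. Since $R$ is a domain and $y_0\neq0$, the first
variable does not divide $F$. So $F(0,t)$ is a nonzero form of degree $e$ in
$t$. This contradicts
\[
0=F(y_0/x,\,t)=F(0,t)+O(|t|^{e+1}),
\]
which holds near $t=0$ by Lemma~\ref{lem:coords}(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Apply \eqref{eq:eps} to $X\subseteq\PP^m$ and to $Y\subseteq\PP^{m-j}$. Both
have dimension $d$, so
\[
\epsilon(X)-\epsilon(Y)=\bigl(\dim R_2-j(d+1)\bigr)-\dim S_2 .
\]
By Lemmas~\ref{lem:P} and~\ref{lem:sigma}, the right-hand side is
$\dim P(\Gamma)-\dim\Sigma(\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:explicit} applies to every real tuple in the open subset of
$X^j$ given by Theorem~\ref{thm:generic}. Such tuples are Zariski dense,
because $X$ is totally real. Finally, $\dim S_2$ is the rank of the
multiplication map $\Sym^2V\to R_2$, which is constant after shrinking the
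open set. So the two equal differences take a single value there, and this
value is $g_j(X)$.
\end{proof}

\begin{remark}
For $j=c$, Lemma~\ref{lem:Y} says that $Y=\PP^d$. Hence $\epsilon(Y)=0$, and
we recover the identity $g_c(X)=\epsilon(X)$ of \cite{BIJV}. For example, the
cubic Veronese surface in $\PP^9$ has $d=2$, $c=7$ and $\dim R_2=28$. The
nonnegative ternary sextics with seven generic real zeros thus form a cone of
dimension $28-21=7$, while the sums of squares among them form a cone of
dimension $6$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BIJV} G.~Blekherman, S.~Iliman, M.~Juhnke-Kubitzke and M.~Velasco,
\emph{Gap vectors of real projective varieties}, Adv. Math. \textbf{283}
(2015), 458--472. We refer to the version arXiv:1407.0585.

\bibitem{BIK} G.~Blekherman, S.~Iliman and M.~Kubitzke, \emph{Dimensional
differences between faces of the cones of nonnegative polynomials and sums of
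squares}, arXiv:1305.0642.

\bibitem{BSV} G.~Blekherman, G.~G.~Smith and M.~Velasco, \emph{Sums of squares
and varieties of minimal degree}, J. Amer. Math. Soc. \textbf{29} (2016),
893--913.

\bibitem{BW} G.~Blekherman and J.~Wesner, \emph{Lectures on nonnegative
polynomials and sums of squares}, arXiv:2105.14315.

\bibitem{CC} L.~Chiantini and C.~Ciliberto, \emph{Weakly defective varieties},
Trans. Amer. Math. Soc. \textbf{354} (2002), 151--178.

\bibitem{FOV} H.~Flenner, L.~O'Carroll and W.~Vogel, \emph{Joins and
Intersections}, Springer, 1999.

\bibitem{Hartshorne} R.~Hartshorne, \emph{Algebraic Geometry}, Graduate Texts
in Mathematics 52, Springer, 1977.

\bibitem{Hilbert} D.~Hilbert, \emph{\"Uber die Darstellung definiter Formen
als Summe von Formenquadraten}, Math. Ann. \textbf{32} (1888), 342--350.

\bibitem{KKT} J.~Y.~Kaminski, A.~Kanel-Belov and M.~Teicher,
\emph{Multi-secant lemma}, arXiv:2001.03789.

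\bibitem{RSW} K.~Ranestad, A.~Seigal and K.~Wang, \emph{A real generalized
trisecant trichotomy}, arXiv:2409.01356.

\bibitem{Reznick} B.~Reznick, \emph{On Hilbert's construction of positive
polynomials}, arXiv:0707.2156.

\bibitem{Zak} F.~L.~Zak, \emph{Projective invariants of quadratic embeddings},
Math. Ann. \textbf{313} (1999), 507--545.

\end{thebibliography}

\end{document}
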